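\documentclass[12pt]{article}
\usepackage{enumerate}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\cco}{\overline{\mathrm{co}}}
\newcommand{\sco}{\sigma\textup{-}\mathrm{co}}
\newcommand{\extr}{\mathrm{extr}}
\newcommand{\jump}{\mathrm{dj}}

\begin{document}
\title{Continuity criterion for concave functions on arbitrary convex
$\mu$-compact sets and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
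\maketitle

\begin{abstract}
Shirokov's approximation condition for local continuity of concave lower
semicontinuous functions is shown to be necessary and sufficient on compact
subsets of every convex $\mu$-compact set. Neither stability of the set nor
countable decomposability of its points is needed. The limiting error of the
approximation equals the discontinuity jump of the function.

The remaining hypotheses are shown to be necessary. In particular, validity of the
criterion on the closed convex subsets of a set characterizes its $\mu$-compactness.

Two questions of Shirokov are answered along the way. The results are applied to
separable quantum states, for which both of the removed hypotheses fail.
\end{abstract}

\tableofcontents

\section{Introduction}

Entropies and related concave functions on infinite dimensional convex sets are
usually only lower semicontinuous, and one has to decide on which subsets they are
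continuous. Many of them are continuous, for each $k$, on the set $\A_k$ of mixtures
of $k$ points of a closed set $\A_1$ generating the domain $\A$. In quantum theory
$\A_1$ consists of the pure states and $\A_k$ of the states of rank $\leq k$. It is
then natural to approximate the function by the least concave extensions of its
restrictions to the sets $\A_k$.

Shirokov introduced this approximation for the von Neumann entropy \cite{Sh-H} and
extended it to convex $\mu$-compact sets \cite{Sh}.\footnote{All references to
numbered statements are to the arXiv versions. The subject of \cite{Sh} is also
treated in the journal paper \cite{Sh-Izv}, whose full text was not available to
us.} He proved that its uniform convergence on a subset is sufficient for continuity
of a lower semicontinuous function there. By the main theorem of \cite{Sh} it is also
necessary for compact subsets, under two more hypotheses: the set $\A$ is stable, and
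each of its points is a countable mixture of extreme points. These make the
approximating functions continuous and pointwise convergent, so that Dini's lemma
applies. Removal of the second hypothesis, with stability retained, is reduced in
\cite{Sh} to two open questions.

The later results closest to ours concern the set of all quantum states. They are a
formula for the jumps of the entropy \cite[Proposition 3]{Sh-dj}, which again rests
on continuity of the approximating functions, and the quantum Dini lemma
\cite[Section 3]{Sh-Dini}, which bounds the error of spectral and similar truncations
by the jump of a function.

In this paper both hypotheses are removed. On an arbitrary convex $\mu$-compact set,
where all the approximating functions may be discontinuous, the limiting error of
the approximation is equal to the jump of the function (Theorem \ref{main}). The
proof uses a second approximation, obtained by averaging $k$ independent samples from
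a representing measure. It lies below the first one and is semicontinuous in the
opposite direction.

We then prove two converse statements. The criterion holds for a given function only
if that function has the continuity properties assumed in Theorem \ref{main}
(Theorem \ref{conv-f}). It holds on all closed convex subsets of $\A$, for all
admissible functions and generating sets, only if $\A$ is $\mu$-compact (Theorem
\ref{conv-set}). A different characterization of $\mu$-compactness, by monotone
convergence of convex closures of functions, was found in \cite{Sh-char}.

Section 2 fixes notation and lists the known facts that we use. Section 3 contains
the results on measures and convex sets, including the answer to Question 1 of
\cite{Sh}. In Section 4 the two approximations are compared and Question 2 is
answered. The criterion and its converses are proved in Section 5 and applied to
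quantum states in Section 6. Two longer proofs are given in the Appendix.

\section{Basic notations}

Throughout, $\A$ is a nonempty closed bounded convex subset of a separable real
Fr\'echet space $E$.\footnote{The setting of \cite{Sh,PS} reduces to this one. Take
the span of $\A$ with the countably many seminorms defining the topology of $\A$,
factor out their common kernel, and complete.} The topology of $E$ is given by
seminorms $\|\cdot\|_1\leq\|\cdot\|_2\leq\dots$, and $\mathbf{d}$ is a compatible
translation invariant metric. We write $\co$, $\cco$ and $\sco$ for the convex hull,
its closure and the set of countable convex combinations, and $\extr\A$ for the set
of extreme points.

For a closed set $\B\subseteq\A$, $M(\B)$ is the space of Borel probability measures
on $\B$ with the topology of weak convergence. The barycenter
$\bb(\mu)=\int x\,\mu(dx)$ depends continuously on $\mu$. The measures in $M(\B)$
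with barycenter $x$ form the set $M_x(\B)$. The atomic ones among them form the set
$M^a_x(\B)$, which makes sense for nonclosed $\B$ as well. The unit mass at $x$ is
denoted by $\delta(x)$.

\begin{definition}
The set $\A$ is \emph{$\mu$-compact} if $\bb^{-1}(\mathcal K)\subseteq M(\A)$ is
compact for every compact $\mathcal K\subseteq\A$. It is \emph{stable} if the
midpoint map $\A\times\A\to\A$ is open.
\end{definition}

Closed convex subsets of a $\mu$-compact set are clearly $\mu$-compact. We use three
facts from the paper of Protasov and Shirokov \cite[Propositions 1, 5 and Theorem
1]{PS}.
\begin{itemize}
\item $\A$ is $\mu$-compact if and only if, for each compact $\mathcal K\subseteq\A$,
the finitely supported measures with barycenter in $\mathcal K$ form a tight family.
\item If $\A$ is $\mu$-compact, then $\A=\cco(\extr\A)$.
\item If $\A$ is $\mu$-compact and stable, then $\extr\A$ is closed and
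$\bb:M(\extr\A)\to\A$ is an open surjection (the generalized Vesterstrom--O'Brien
theorem).
\end{itemize}

For a nonempty closed set $\A_1\subseteq\A$ put
\begin{equation}\label{a-k}
\A_k=\Bigl\{\,\sum_{i=1}^k\pi_iy_i\ \Big|\ \pi_i\geq0,\ \sum_{i=1}^k\pi_i=1,\
y_i\in\A_1\Bigr\}.
\end{equation}
We say that $\A_1$ \emph{generates} $\A$ if $\A=\cco(\A_1)$.

Nonnegative functions may take the value $+\infty$. Such a function $f$ on $\A$ is
\emph{$\mu$-concave} if it is universally measurable and $f(\bb(\mu))\geq\int f\,d\mu$
for all $\mu\in M(\A)$. It is \emph{continuous on} $\B$ if $f|_{\B}$ is finite and
continuous. Lower semicontinuity \emph{at a point} always refers to the whole domain.
In upper and lower limits as $y\to x$ the value $y=x$ is allowed, so that
$$
\underline f(x)=\liminf_{y\to x}f(y)
$$
is the greatest lower semicontinuous minorant of $f$.

The basic assumption of \cite{Sh} is that
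\begin{equation}\label{b-a}
f\ \text{is continuous on}\ \A_k\ \text{for every}\ k,
\end{equation}
and the approximating functions introduced there are
\begin{equation}\label{hat}
\hat f^\mu_k(x)=\sup_{\mu\in M_x(\A_k)}\int f\,d\mu,\qquad
\hat f^\sigma_k(x)=\sup_{\mu\in M^a_x(\A_k)}\int f\,d\mu .
\end{equation}
The second one is defined for $x\in\sco(\A_1)$. The next lemma collects what we need
from \cite[Lemmas 1, 2, 5, Proposition 1 and Corollary 1A]{Sh}.

\begin{lemma}\label{known}
Let $\A$ be $\mu$-compact and generated by a closed set $\A_1$, and let $f$ be a
concave nonnegative function on $\A$.
\begin{enumerate}[A)]
\item The sets $\A_k$ are closed, and $M_x(\A_1)\neq\emptyset$ for all $x\in\A$.
\item If $f$ is lower semicontinuous, then it is $\mu$-concave.
\item If \eqref{b-a} holds, then $f$ is bounded on each $\A_k$, and $\hat f^\mu_k$ is
bounded and upper semicontinuous. If moreover $\bb:M(\A_k)\to\A$ is open, then
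$\hat f^\mu_k$ is continuous.
\end{enumerate}
\end{lemma}

\section{Some properties of representing measures and convex sets}

For $\nu\in M(\A)$ let $Y_1,Y_2,\dots$ be independent random points with distribution
$\nu$, and let $\nu^{[k]}$ be the distribution of $\bar Y_k=(Y_1+\dots+Y_k)/k$. Then
$\bb(\nu^{[k]})=\bb(\nu)$. The measure $\nu^{[k]}$ is atomic if $\nu$ is atomic, and
it is carried by $\A_k$ if $\nu$ is carried by $\A_1$. For a $\mu$-concave
nonnegative function $f$ put
\begin{equation}\label{F-k}
F_k(\nu)=\int f\,d\nu^{[k]}=\EE f(\bar Y_k).
\end{equation}
For measures on the two endpoints of a segment these are the Bernstein polynomials of
$f$. The following lemma combines two classical facts, the law of large numbers for
random vectors \cite{Mourier} and the monotonicity of sample means in the convex
order \cite{MP}. We include the short proof.

\begin{lemma}\label{sample}
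The sequence $\{F_k(\nu)\}$ is nondecreasing, and
$$
\underline f(\bb(\nu))\leq\lim_{k\to\infty}F_k(\nu)\leq f(\bb(\nu)).
$$
\end{lemma}

\begin{proof}
The point $\bar Y_{k+1}$ is the average of the $k+1$ means obtained by omitting one
of $Y_1,\dots,Y_{k+1}$. Each of these has distribution $\nu^{[k]}$, so concavity
gives $F_{k+1}(\nu)\geq F_k(\nu)$. The upper bound follows from $\mu$-concavity.

Let $x=\bb(\nu)$. Fix $r$ and $\varepsilon>0$. Since $\A$ is separable and bounded,
there is a Borel map $\psi:\A\to\A$ with finite range such that
$\EE\|Y_1-\psi(Y_1)\|_r<\varepsilon$. Then
$$
\EE\|\bar Y_k-x\|_r\leq2\varepsilon+
\EE\Bigl\|\frac1k\sum_{i=1}^k\psi(Y_i)-\EE\psi(Y_1)\Bigr\|_r,
$$
and the last term tends to zero by the finite dimensional law of large numbers. Hence
$\nu^{[k]}(U)\to1$ for each open neighbourhood $U$ of $x$. If
$0\leq t<\underline f(x)$, then $f>t$ on some such $U$, and
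$F_k(\nu)\geq t\,\nu^{[k]}(U)\to t$.
\end{proof}

Openness of the barycenter map passes from $\A_1$ to all the sets $\A_k$. For atomic
measures on a stable set $\A=\sco(\A_1)$ the corresponding statement is
\cite[Proposition 3]{Sh}.

\begin{proposition}\label{open}
Let $\A$ be $\mu$-compact and generated by a closed set $\A_1$. If
$\bb:M(\A_1)\to\A$ is open, then $\bb:M(\A_k)\to\A$ is open for every $k$.
\end{proposition}

The proof, a coupling argument, is given in the Appendix. Together with the
generalized Vesterstrom--O'Brien theorem it answers Question 1 of \cite{Sh} in the
affirmative.

\begin{corollary}\label{Q1}
If $\A$ is $\mu$-compact and stable and $\A_1=\extr\A$, then $\bb:M(\A_k)\to\A$ is
open for every $k$.
\end{corollary}

The last result of this section concerns sets that are not $\mu$-compact. A model is
the simplex $\{x\in\ell_2\,|\,x^j\geq0,\ \sum_jx^j\leq1\}$ considered in \cite{PS},
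with $\A_1$ consisting of zero and the basis vectors. The affine function
$x\mapsto\sum_jx^j$ is lower semicontinuous and satisfies \eqref{b-a}, but it is
discontinuous at zero. It turns out that this behaviour occurs inside \emph{every}
set that is not $\mu$-compact.

\begin{proposition}\label{bad}
If $\A$ is not $\mu$-compact, then there exist a closed set $\A_1\subseteq\A$ with
$\cco(\A_1)=\sco(\A_1)$ and a bounded nonnegative affine lower semicontinuous
function on $\cco(\A_1)$ which satisfies \eqref{b-a} and is not continuous.
\end{proposition}

This proposition is also proved in the Appendix.

\section{Two approximations of concave functions}

In this section $\A$ is $\mu$-compact and generated by a closed set $\A_1$, and $f$
is a $\mu$-concave nonnegative function on $\A$. The functions \eqref{hat} use the
best decomposition of a point. We compare them with the function
\begin{equation}\label{check}
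\check f_k(x)=\inf_{\nu\in M_x(\A_1)}F_k(\nu),\qquad x\in\A,
\end{equation}
which uses samples from the worst one. The properties of $\nu^{[k]}$ give
\begin{equation}\label{chain}
\check f_k\leq\hat f^\mu_k\leq f\ \text{ on }\A,\qquad
\check f_k\leq\hat f^\sigma_k\leq\hat f^\mu_k\ \text{ on }\sco(\A_1).
\end{equation}
All three sequences are nondecreasing in $k$. Let $\hat f^\mu_*=\sup_k\hat f^\mu_k$.

\begin{proposition}\label{approx}
\leavevmode
\begin{enumerate}[A)]
\item $\underline f\leq\hat f^\mu_*\leq f$. In particular, $\hat f^\mu_*=f$ if $f$ is
lower semicontinuous.
\item If \eqref{b-a} holds, then the functions $\check f_k$ are bounded and lower
semicontinuous, and $\sup_k\check f_k=\underline f$.
\item If \eqref{b-a} holds, $\A$ is stable and $\A_1=\extr\A$, then the functions
$\hat f^\mu_k$ are continuous and $\hat f^\mu_*=\underline f$.
\end{enumerate}
\end{proposition}

\begin{proof}
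A) Apply Lemma \ref{sample} to any $\nu\in M_x(\A_1)$.

B) By Lemma \ref{known}C the function $f((y_1+\dots+y_k)/k)$ is continuous and
bounded on the $k$-th Cartesian power of $\A_1$. The map $\nu\mapsto\nu^{\otimes k}$
is weakly continuous, so $F_k$ is continuous and bounded on $M(\A_1)$.

Suppose that $x_n\to x$ and $\check f_k(x_n)\to c$. Choose $\nu_n\in M_{x_n}(\A_1)$
with $F_k(\nu_n)\to c$. By $\mu$-compactness a subsequence of $\{\nu_n\}$ converges
to some $\nu\in M_x(\A_1)$, and $\check f_k(x)\leq F_k(\nu)=c$. Thus $\check f_k$ is
lower semicontinuous. Since $\check f_k\leq f$, it follows that
$\check f_k\leq\underline f$.

Let $t<\underline f(x)$. By Lemma \ref{sample} the open sets
$\{\nu\in M(\A_1)\,|\,F_k(\nu)>t\}$ increase with $k$ and cover the compact set
$M_x(\A_1)$. One of them contains it, and then $\check f_k(x)\geq t$.

C) Continuity follows from Corollary \ref{Q1} and Lemma \ref{known}C. So
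$\hat f^\mu_*$ is a lower semicontinuous minorant of $f$, and it equals
$\underline f$ by part A.
\end{proof}

Question 2 of \cite{Sh} asks when $\hat f^\mu_*=f$. By part A, lower semicontinuity
of $f$ is sufficient on every $\mu$-compact set. This was known for
$\A=\sco(\A_1)$ \cite[Proposition 4]{Sh}. In the situation of part C it is also
necessary.

\section{Continuity conditions}

The errors of the three approximations are denoted by
$$
\Delta^\mu_k(x|f)=f(x)-\hat f^\mu_k(x),\qquad
\Delta^\sigma_k(x|f)=f(x)-\hat f^\sigma_k(x),
$$
$$
\Delta^{\mathrm e}_k(x|f)=f(x)-\check f_k(x)
=\sup_{\nu\in M_x(\A_1)}\bigl[f(x)-F_k(\nu)\bigr],
$$
where ``e'' stands for ``empirical''. All of them are set equal to $+\infty$ if
$f(x)=+\infty$. The first two are the quantities used in \cite{Sh}. For
$x\in\B\subseteq\A$ with $f(x)<+\infty$, the \emph{jump} of $f$ at $x$ along $\B$ is
$$
\jump_{\B}(x|f)=\limsup_{\B\ni y\to x}f(y)-f(x)\in[0,+\infty].
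$$

\subsection{The case of an arbitrary $\mu$-compact set}

\begin{theorem}\label{main}
Let $\A$ be a convex $\mu$-compact set generated by a closed set $\A_1$, and let $\B$
be a nonempty subset of $\A$. Let $f$ be a nonnegative function on $\A$ satisfying
\eqref{b-a}. Assume that $f$ is concave and lower semicontinuous or, more generally,
that it is $\mu$-concave and lower semicontinuous at each point of $\B$ where it is
finite. Let $\Delta_k$ be $\Delta^\mu_k$ or $\Delta^{\mathrm e}_k$, or, if
$\B\subseteq\sco(\A_1)$, any of $\Delta^\mu_k,\Delta^\sigma_k,\Delta^{\mathrm e}_k$.
\begin{enumerate}[A)]
\item For each $x\in\B$ with $f(x)<+\infty$,
\begin{equation}\label{local}
\lim_{k\to\infty}\ \limsup_{\B\ni y\to x}\Delta_k(y|f)=\jump_{\B}(x|f).
\end{equation}
\item If $\B$ is compact and $f$ is finite on $\B$, then
\begin{equation}\label{global}
\lim_{k\to\infty}\ \sup_{x\in\B}\Delta_k(x|f)=\sup_{x\in\B}\jump_{\B}(x|f).
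\end{equation}
\item The condition
\begin{equation}\label{cc}
\lim_{k\to\infty}\ \sup_{x\in\B}\Delta_k(x|f)=0
\end{equation}
is sufficient for continuity of $f$ on $\B$. If $\B$ is compact, it is also
necessary.
\end{enumerate}
\end{theorem}

\begin{remark}
The necessity in part C is proved in \cite[Theorem 1]{Sh} for stable sets
$\A=\sco(\extr\A)$ with $\A_1=\extr\A$. For general stable sets it is stated in
\cite[Remark 7]{Sh} conditionally on Questions 1 and 2. The sufficiency, for lower
semicontinuous $f$, is \cite[Theorem 2]{Sh}, and the lower bound in the proof below
is the argument used there. Formula \eqref{local} was observed in \cite{Sh-dj} for
continuous approximating functions. In Section 6.2 we give an example in which all
the functions $\hat f^\mu_k$ are discontinuous.
\end{remark}

\begin{remark}
Since $\Delta^{\mathrm e}_k$ and $\Delta^\mu_k$ give the same limits, no optimization
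over decompositions is needed. One may assign to each $x$ \emph{any} measure
$\nu_x\in M_x(\A_1)$ and replace $\Delta_k(x|f)$ by $f(x)-F_k(\nu_x)$. Part A also
gives a criterion for noncompact $\B$: the function $f$ is continuous on $\B$ if and
only if it is finite there and the left side of \eqref{local} vanishes for all
$x\in\B$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{chain} we have $\Delta^\mu_k\leq\Delta_k\leq\Delta^{\mathrm e}_k$ on $\B$,
and these quantities do not increase with $k$. All upper limits below are taken as
$\B\ni y\to x$.

A) The function $\hat f^\mu_k$ is bounded and upper semicontinuous by Lemma
\ref{known}C, and $\hat f^\mu_k\leq f$. Hence
\begin{equation}\label{lower}
\limsup\Delta^\mu_k(y|f)\geq\limsup f(y)-\hat f^\mu_k(x)\geq\jump_{\B}(x|f).
\end{equation}
The function $\check f_k$ is bounded and lower semicontinuous by Proposition
\ref{approx}B. Hence
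$$
\limsup\Delta^{\mathrm e}_k(y|f)\leq\limsup f(y)-\check f_k(x).
$$
By the same proposition $\check f_k(x)\to\underline f(x)=f(x)$, so the right side
tends to $\jump_{\B}(x|f)$.

B) The inequality ``$\geq$'' follows from \eqref{lower}. Let $t$ be a number greater
than the right side of \eqref{global}. By part A, each $x\in\B$ has an open
neighbourhood $U_x$ and an index $k_x$ such that $\Delta_{k_x}(\cdot|f)<t$ on
$U_x\cap\B$. Cover $\B$ by $U_{x_1},\dots,U_{x_n}$. Then $\Delta_k(\cdot|f)<t$ on
$\B$ for all $k\geq\max_ik_{x_i}$.

C) Condition \eqref{cc} implies that $f$ is finite on $\B$ and, by \eqref{lower},
that all its jumps along $\B$ vanish. So $f|_{\B}$ is upper semicontinuous, and it is
lower semicontinuous by assumption. The converse follows from part B.
\end{proof}

\begin{remark}
In case a) of \cite[Theorem 1]{Sh}, stability of $\A$ replaces lower semicontinuity
of $f$ in the sufficient condition. There too the hypothesis $\A=\sco(\extr\A)$ can
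be dropped. Let $\A$ be stable and $\mu$-compact, $\A_1=\extr\A$, and let $f$ be any
concave nonnegative function satisfying \eqref{b-a}. The functions $\hat f^\mu_k$ are
continuous by Corollary \ref{Q1} and Lemma \ref{known}C, so $f$ is continuous on each
set on which they converge to it uniformly.
\end{remark}

\begin{example}
Let $\A$ be the set of Borel probability measures on a complete separable metric
space, which is $\mu$-compact \cite[Corollary 4]{PS}, and let $\A_1$ be the set of
unit masses. Each $p\in\A$ has exactly one representing measure on $\A_1$, and
$\check f_k(p)=\EE f(p_k)$, where $p_k$ is the empirical distribution of $k$
independent observations drawn from $p$. Thus $\Delta^{\mathrm e}_k(p|f)$ is the
absolute bias of the plug-in estimator $f(p_k)$. Let $f$ be concave, nonnegative and
lower semicontinuous and satisfy \eqref{b-a}, as the Shannon entropy on a countable
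alphabet does. By \eqref{global}, \emph{on a compact family of distributions on which
$f$ is finite, the worst-case bias converges to the supremum of the jumps of $f$.}
\end{example}

\subsection{Necessity of the remaining assumptions}

First we fix the set and describe the functions for which the criterion holds.

\begin{theorem}\label{conv-f}
Let $\A$ be a convex $\mu$-compact set generated by a closed set $\A_1$, and let $f$
be a $\mu$-concave nonnegative function on $\A$ that is finite on $\co(\A_1)$. The
following properties are equivalent:
\begin{enumerate}[(i)]
\item for every compact $\B\subseteq\A$, continuity of $f$ on $\B$ is equivalent to
condition \eqref{cc} with $\Delta_k=\Delta^\mu_k$;
\item $f$ satisfies \eqref{b-a} and is lower semicontinuous at each point where it is
finite.
\end{enumerate}
\end{theorem}

\begin{proof}
$\mathrm{(ii)\Rightarrow(i)}$ is Theorem \ref{main}C.

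$\mathrm{(i)\Rightarrow(ii)}$. For $k\geq m$ we have $\Delta^\mu_k(\cdot|f)=0$ on
$\A_m$. So $f$ is continuous on each compact subset of the metric space $\A_m$, which
gives \eqref{b-a}.

Let $f(x_0)<+\infty$. Choose $x_n\to x_0$ such that the values $f(x_n)$ are finite
and tend to $\underline f(x_0)$. We check \eqref{cc} for the compact set
$\B=\{x_n\}_{n\geq0}$. Given $\varepsilon>0$, Proposition \ref{approx}B provides $m$
with $\check f_m(x_0)>\underline f(x_0)-\varepsilon$. Since $\check f_m$ is lower
semicontinuous, there is $N$ such that
$$
\Delta^\mu_k(x_n|f)\leq f(x_n)-\check f_m(x_n)<\varepsilon
\qquad\text{for all }n>N,\ k\geq m.
$$
Property (i) applied to one-point sets shows that $\Delta^\mu_k(x_n|f)\to0$ for each
$n\leq N$. Thus \eqref{cc} holds. By (i) the function $f$ is continuous on $\B$, so
$f(x_0)=\underline f(x_0)$.
\end{proof}

Next we describe the sets. Here $\A$ is not assumed to be $\mu$-compact. Call a pair
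$(\A_1,f)$ \emph{admissible} if $\A_1$ is a nonempty closed subset of $\A$ with
$\cco(\A_1)=\sco(\A_1)$, and $f$ is a concave nonnegative lower semicontinuous
function on $\cco(\A_1)$ satisfying \eqref{b-a}.

\begin{theorem}\label{conv-set}
The following properties are equivalent:
\begin{enumerate}[(i)]
\item the set $\A$ is $\mu$-compact;
\item for every admissible pair $(\A_1,f)$ and every compact $\B\subseteq\cco(\A_1)$,
continuity of $f$ on $\B$ is equivalent to condition \eqref{cc} with
$\Delta_k=\Delta^\sigma_k$;
\item for every admissible pair $(\A_1,f)$ in which $f$ is bounded and affine, $f$ is
continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
$\mathrm{(i)\Rightarrow(ii)}$ is Theorem \ref{main}C for the $\mu$-compact set
$\cco(\A_1)$.

$\mathrm{(ii)\Rightarrow(iii)}$. Let $x=\sum_i\pi_iy_i$ be a countable mixture of
points of $\A_1$. Since $f$ is affine, $f(x)$ differs from $\sum_{i\leq n}\pi_if(y_i)$
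by at most $(\sup f)\sum_{i>n}\pi_i$. Hence $f(x)=\sum_i\pi_if(y_i)$, and
$\Delta^\sigma_k(\cdot|f)$ vanishes identically. So $f$ is continuous on all compact
sets, and therefore continuous.

$\mathrm{(iii)\Rightarrow(i)}$ is Proposition \ref{bad}.
\end{proof}

\begin{remark}
The set $\A_1$ must be allowed to vary in Theorem \ref{conv-set}. The unit ball $\A$
of $\ell_2$ is not $\mu$-compact, but for $\A_1=\extr\A$ we have $\A_2=\A$, so the
criterion holds trivially for this choice.
\end{remark}

\section{Applications in quantum physics}

Let $\mathfrak S(\mathcal H)$ be the set of density operators on a separable Hilbert
space $\mathcal H$, with the trace norm. It is $\mu$-compact and stable, and each
state is a countable mixture of pure states \cite[Section 6]{Sh}. Its closed convex
subsets inherit $\mu$-compactness but may lose the other two properties. Theorem
\ref{main} applies to all of them.

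\subsection{The von Neumann entropy}

The entropy $H(\rho)=-\mathrm{Tr}\rho\ln\rho$ is concave, nonnegative and lower
semicontinuous, and it is continuous on the states of rank $\leq k$
\cite[Section 6.1]{Sh}. Let $\mathfrak P$ be any closed set of pure states, and let
$\mathfrak P_k$ be the set of mixtures of $k$ of them. The Holevo quantity of an
ensemble $\mu\in M(\mathfrak P_k)$ is $\chi(\mu)=H(\bb(\mu))-\int H\,d\mu$.

For $\nu\in M(\mathfrak P)$ draw independent states
$|\varphi_i\rangle\langle\varphi_i|$, $i=1,\dots,k$, from $\nu$. Their mean has the
same nonzero eigenvalues as the normalized Gram matrix
$G^\nu_k=k^{-1}[\langle\varphi_i|\varphi_j\rangle]_{i,j=1}^k$, see \cite{JS}. The
entropy of this matrix is a familiar estimator in kernel methods \cite{Bach}. Theorem
\ref{main} for $\A=\cco(\mathfrak P)$ and $\A_1=\mathfrak P$ takes the following
form.

\begin{corollary}\label{entropy}
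Let $\mathfrak S$ be a compact subset of $\cco(\mathfrak P)$ on which $H$ is finite.
Then
\begin{align*}
\sup_{\rho\in\mathfrak S}\jump_{\mathfrak S}(\rho|H)
&=\lim_{k\to\infty}\ \sup_{\rho\in\mathfrak S}\
\inf_{\mu\in M_\rho(\mathfrak P_k)}\chi(\mu)\\
&=\lim_{k\to\infty}\ \sup_{\rho\in\mathfrak S}\
\sup_{\nu\in M_\rho(\mathfrak P)}\bigl[H(\rho)-\EE H(G^\nu_k)\bigr],
\end{align*}
and $H$ is continuous on $\mathfrak S$ if and only if this value is zero.
\end{corollary}

When $\mathfrak P$ contains all pure states, the first equality is essentially known
\cite{Sh-H,Sh-dj}. The corollary shows that the limit does not change if only states
from $\mathfrak P$, for example coherent states or product states, may be used to
build the ensembles.

\subsection{Separable states}

Let $\mathcal H$ and $\mathcal K$ be infinite dimensional, and let $\A_1$ be the
closed set of pure product states on $\mathcal H\otimes\mathcal K$. Then
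$\A=\cco(\A_1)$ is the set of separable states, and $\extr\A=\A_1$. Holevo, Shirokov
and Werner proved that $\A\neq\sco(\A_1)$ \cite[Theorem 3]{HSW}. The next example
shows that continuity of the approximating functions fails as well.

\begin{example}
Fix an orthonormal basis $\{\xi_i\}$ of $\mathcal K$ and consider the continuous
concave nonnegative function
$$
f(\rho)=1-\sum_i\langle\xi_i|\mathrm{Tr}_{\mathcal H}\rho|\xi_i\rangle^2,
\qquad\rho\in\A.
$$
Given $k$, take pairwise nonproportional unit vectors
$\varphi_1,\dots,\varphi_{k+1}\in\mathcal H$, and let $\rho$ be the uniform mixture
of the pure states with vectors $\varphi_i\otimes\xi_i$. Every product vector in the
support of $\rho$ is a multiple of one of these $k+1$ vectors. So for a state in
$\A_k$ supported there, at most $k$ terms in the above sum are nonzero, and
$f\leq1-1/k$. Each measure in $M_\rho(\A_k)$ is carried by such states, whence
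$\hat f^\mu_k(\rho)\leq1-1/k$.

Now let all the $\varphi_i$ tend to one vector $\varphi$. The limit $\rho_0$ of the
states $\rho$ is the uniform mixture of the pure states with vectors
$\varphi\otimes\zeta_j$, where $\{\zeta_j\}$ is the Fourier basis in the span of
$\xi_1,\dots,\xi_{k+1}$. Hence $\hat f^\mu_k(\rho_0)\geq1-1/(k+1)$. Thus
\emph{$\hat f^\mu_k$ is discontinuous for every $k$}. By Proposition \ref{approx}C
the set $\A$ is not stable.
\end{example}

So both hypotheses of the criterion in \cite{Sh} fail for separable states, while
Theorem \ref{main} applies. It covers, for instance, the marginal entropies
$H(\mathrm{Tr}_{\mathcal K}\rho)$ and $H(\mathrm{Tr}_{\mathcal H}\rho)$. These are
not even finite on the set of all pure states, but they satisfy \eqref{b-a} here,
because the marginals of a state in $\A_k$ have rank $\leq k$.

\section{Appendix}

\noindent\textbf{The proof of Proposition \ref{open}.}
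A surjection $\beta$ between metric spaces is open if and only if, for each point $u$
and each sequence $x_n\to\beta(u)$, there are $u_n\to u$ with $\beta(u_n)=x_n$. Let
$\mu_0\in M(\A_k)$ and $x_n\to x_0=\bb(\mu_0)$.

The map $(\pi_1,\dots,\pi_k,y_1,\dots,y_k)\mapsto\sum_i\pi_iy_i$ in \eqref{a-k} is a
continuous surjection of one Polish space onto another. Every Borel probability
measure on the range of such a map is the image of one on the domain
\cite[Theorem 9.1.5]{Bog}. So there are random weights $\pi_i$ and random points
$Y_i\in\A_1$ such that $X=\sum_i\pi_iY_i$ has distribution $\mu_0$. The measure
$\nu_0=\EE\sum_i\pi_i\delta(Y_i)$ belongs to $M_{x_0}(\A_1)$. By assumption there are
measures $\nu_n\in M_{x_n}(\A_1)$ converging to $\nu_0$.

Skorokhod's representation theorem and boundedness of $\A$ give probability measures
$\gamma_n$ on $\A_1\times\A_1$, with marginals $\nu_0$ and $\nu_n$, such that
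$\int\|z-y\|_r\,\gamma_n(dy,dz)\to0$ for each $r$. Disintegrate them as
$\gamma_n(dy,dz)=\nu_0(dy)K_n(y,dz)$. Conditionally on all the $\pi_i$ and $Y_i$,
draw independent points $Z^n_i$ with distributions $K_n(Y_i,\cdot)$. By the
definition of $\nu_0$, for each bounded Borel function $g$,
$$
\EE\sum_i\pi_i\,g(Y_i,Z^n_i)=\EE\sum_i\pi_i\int g(Y_i,z)K_n(Y_i,dz)
=\int g\,d\gamma_n .
$$
Let $\mu_n\in M(\A_k)$ be the distribution of $X_n=\sum_i\pi_iZ^n_i$. Taking
$g(y,z)=\ell(z)$ with $\ell\in E^*$ gives $\bb(\mu_n)=x_n$. Taking
$g(y,z)=\|z-y\|_r$ gives $\EE\|X_n-X\|_r\to0$ for each $r$, so $\mu_n\to\mu_0$.
$\square$\bigskip

For Proposition \ref{bad} we first isolate a configuration of points that produces
the required function. Below $\delta_{jm}$ is the Kronecker symbol.

\begin{lemma}\label{config}
Let $\T_1,\T_2,\dots$ be nonempty finite subsets of $\A$, and put
$$
\C=\bigcap_N\cco\Bigl(\bigcup_{m>N}\T_m\Bigr),\qquad\A_1=\C\cup\bigcup_m\T_m .
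$$
Assume that
\begin{enumerate}[(a)]
\item there are $\ell_j\in E^*$ such that $|\ell_j-\delta_{jm}|\leq2^{-j-2}$ on
$\T_m$ for all $j,m\geq1$;
\item some sequence of points $b_m\in\co(\T_m)$ has a convergent subsequence;
\item if $k$ is fixed, convex combinations $x_n=\sum_{s=1}^k\pi^n_sy^n_s$ of points
of $\A_1$ converge, and $y^n_1\in\T_{m_n}$ with $m_n\to\infty$, then $\pi^n_1\to0$.
\end{enumerate}
Then the set $\A_1$ and the function $f=\sum_{j\geq1}(\ell_j+2^{-j-2})$ on
$\D=\cco(\A_1)$ have all the properties listed in Proposition \ref{bad}.
\end{lemma}

\begin{proof}
The sets $\T_m$ are disjoint by (a). By (c) with $k=1$, a convergent sequence in
$\A_1$ has infinitely many terms in one of the closed sets
$\C_N=\C\cup\T_1\cup\dots\cup\T_N$. Hence $\A_1$ is closed.

Let $\phi_j=\ell_j+2^{-j-2}$. By (a),
\begin{equation}\label{phi}
\delta_{jm}\leq\phi_j\leq\delta_{jm}+2^{-j-1}\ \text{ on }\T_m,\qquad
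0\leq\phi_j\leq2^{-j-1}\ \text{ on }\C.
\end{equation}
The inequalities $\phi_j\geq0$ and $\sum_{j\leq J}\phi_j\leq3/2$ hold on $\A_1$, and
therefore on $\D$. So $f$ is affine and lower semicontinuous, with values in
$[0,3/2]$. A partial limit $b$ of $\{b_m\}$ lies in $\C$. By \eqref{phi} we have
$f(b_m)\geq1$ and $f(b)\leq1/2$, so $f$ is not continuous.

To prove \eqref{b-a} it suffices to check upper semicontinuity on $\A_k$. Let
$x_n=\sum_{s=1}^k\pi^n_sy^n_s\to x$ with $y^n_s\in\A_1$, and suppose that $f(x_n)$
converges. After passing to a subsequence there is $N$ such that, for each $s$,
either $y^n_s\in\C_N$ for all $n$, or $y^n_s\in\T_{m_n}$ with $m_n\to\infty$. In the
second case $\pi^n_s\to0$ by (c). For $J\geq N$ the affine function
$\sum_{j>J}\phi_j$ is at most $2^{-J-1}$ on $\C_N$ and at most $3/2$ on $\D$. Hence
$$
\lim_nf(x_n)\leq\sum_{j\leq J}\phi_j(x)+2^{-J-1}\leq f(x)+2^{-J-1},
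$$
and we let $J\to\infty$.

It remains to show that $\D=\sco(\A_1)$. Enumerate $\bigcup_m\T_m$ as
$t_1,t_2,\dots$ and put $\D_I=\cco\{t_i\,|\,i>I\}$. These sets decrease, and their
intersection is $\C$. Let $x\in\D$ be the limit of finite convex combinations $x_n$
of points of $\A_1$, and let $\pi^n_i$ be the weight of $t_i$ in $x_n$. We may assume
that $\pi^n_i\to\pi_i$ for each $i$. For $I\leq J$ we have
$$
x_n-\sum_{i\leq J}\pi^n_it_i\in\Bigl(1-\sum_{i\leq J}\pi^n_i\Bigr)\D_I .
$$
The set $\D_I$ is closed and bounded. Letting $n\to\infty$ and then $J\to\infty$, we
get $x-\sum_i\pi_it_i\in\pi_0\D_I$ for all $I$, where $\pi_0=1-\sum_{i\geq1}\pi_i\geq0$.
Thus $x=\sum_i\pi_it_i+\pi_0c$ for some $c\in\C$.
\end{proof}

\noindent\textbf{The proof of Proposition \ref{bad}.}
We construct sets $\T_m$ as in Lemma \ref{config}. There are two cases, according to
whether $\A$ has the following property.
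\begin{itemize}
\item[(P)] If $y_n,z_n\in\A$, $\pi_n\in[\alpha,1]$ with $\alpha>0$, and the sequence
$\{\pi_ny_n+(1-\pi_n)z_n\}$ is relatively compact, then $\{y_n\}$ is relatively
compact.
\end{itemize}

\noindent\emph{1) Property \textup{(P)} fails.} Take sequences violating (P), and put
$p_n=\pi_ny_n+(1-\pi_n)z_n$ and $u_n=\alpha(y_n-p_n)$. Both points
$$
p_n+u_n=(1-\alpha)p_n+\alpha y_n,\qquad
p_n-u_n=((1+\alpha)\pi_n-\alpha)y_n+(1+\alpha)(1-\pi_n)z_n
$$
lie in $\A$. The bounded sequence $\{u_n\}$ is not relatively compact, so it is not
totally bounded for some seminorm $\|\cdot\|_r$. After passing to a subsequence and
translating $\A$, we may assume that $p_n\to0$ and that $\|u_n-u_{n'}\|>5$ for
$n\neq n'$, where $\|\cdot\|$ is a multiple of $\|\cdot\|_r$.

If $L\subset E$ is a finite dimensional subspace, then each infinite set of indices
contains $n,n'$ such that the $\|\cdot\|$-distance from $u_n-u_{n'}$ to $L$ is at
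least $2$. Indeed, otherwise fix $n'$ and choose $g_n\in L$ with
$\|u_n-u_{n'}-g_n\|<2$. The $g_n$ are $\|\cdot\|$-bounded in a finite dimensional
space, so two of them are at distance less than $1$. The corresponding points $u_n$
are then at distance less than $5$, a contradiction.

We build an almost biorthogonal system, in the manner of Mazur's construction of
basic sequences. Let $\{a_i\}$ be dense in $\A$, and let $\eta_i=1/(16i^3)$. Suppose
that $c_l,e_l\in E$ and $e^*_l\in E^*$ are chosen for $l<i$. Let $L_i$ be the span of
all $a_l,c_l,e_l$ with $l<i$. Take an infinite set of indices on which
$$
\|p_n\|\leq\eta_i,\qquad\|p_n\|_i\leq\eta_i,\qquad
|e^*_l(u_n-u_{n'})|\leq\eta_i\quad(l<i).
$$
In this set choose $n,n'$ as above for $L=L_i$, and put $c_i=(p_n+p_{n'})/2$ and
$e_i=(u_n-u_{n'})/2$. By the Hahn--Banach theorem there is a linear functional
$e^*_i$ with $|e^*_i|\leq\|\cdot\|$, $e^*_i|_{L_i}=0$ and $e^*_i(e_i)=1$.

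By construction $c_i\pm e_i\in\A$ and $c_i\to0$. Considering $l<i$, $l=i$ and $l>i$
separately, we get
$$
|e^*_i(c_l\pm e_l)\mp\delta_{il}|\leq2\eta_i\qquad\text{for all }i,l.
$$
The functionals $e^*_i$ are equicontinuous and eventually vanish at each $a_l$. So
they tend to zero uniformly on compact subsets of $\A$. The points
$v_l=\frac12(c_l+e_l)+\frac12(c_{l+1}-e_{l+1})$ lie in $\A$ and satisfy
\begin{equation}\label{v}
|2e^*_i(v_l)-(\delta_{il}-\delta_{i,l+1})|\leq4\eta_i\qquad\text{for all }i,l.
\end{equation}
For $m\geq1$ put
$$
I_m=\{2^m,\dots,2^{m+1}-1\},\qquad\T_m=\{v_l\,|\,l,l+1\in I_m\},\qquad
\ell_m=-2\sum_{i\in I_m}i\,e^*_i .
$$

If $l,l+1\in I_m$, then $-\sum_{i\in I_j}i(\delta_{il}-\delta_{i,l+1})=\delta_{jm}$.
So \eqref{v} gives
$|\ell_j(v_l)-\delta_{jm}|\leq4\sum_{i\in I_j}i\eta_i\leq2^{-j-2}$, which is (a).

The mean of the points $v_l$ with $l,l+1\in I_m$ is the sum of a convex combination
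of the points $c_l$, $l\in I_m$, and the vector
$(e_{2^m}-e_{2^{m+1}-1})/(2^{m+1}-2)$. Both terms tend to zero, which gives (b).

Let $x_n$ be as in (c), with $\pi^n_1>0$. Write each $y^n_s\notin\C$ as one of the
points $v_l$, with $y^n_1=v_{l_n}$ and $l_n\geq2^{m_n}$. Let $\lambda_l$ be the total
weight of $v_l$ in $x_n$. It follows from \eqref{v} that $|2e^*_i|\leq4\eta_i$ on
$\C$, and hence that
$$
|2e^*_i(x_n)-(\lambda_i-\lambda_{i-1})|\leq4\eta_i\qquad\text{for all }i\geq2.
$$
We have $\lambda_{l_n}\geq\pi^n_1$. At most $k$ weights are nonzero, so one of
$\lambda_{l_n+1},\dots,\lambda_{l_n+k}$ is zero. Therefore
$|\lambda_i-\lambda_{i-1}|\geq\pi^n_1/k$ for some $i=i_n>2^{m_n}$, and
$$
\pi^n_1\leq k\bigl(2|e^*_{i_n}(x_n)|+4\eta_{i_n}\bigr).
$$
The right side tends to zero because $\{x_n\}$ is relatively compact. This proves
(c).\medskip

\noindent\emph{2) Property \textup{(P)} holds.} We use (P) in the following form. If
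the barycenters of a sequence of finitely supported measures are relatively compact,
then so are the barycenters of their normalized restrictions to sets whose measures
are bounded away from zero.

We start, as in \cite[Proposition 7]{PS} and \cite{Sh-char}, from the failure of
tightness. Since $\A$ is not $\mu$-compact, there is a compact set $\mathcal K$ such
that the finitely supported measures with barycenter in $\mathcal K$ do not form a
tight family. By completeness of $\A$ there is $\varepsilon>0$ such that, for each
finite set $R\subset\A$, some measure of this family gives mass greater than
$\varepsilon$ to $\{y\,|\,\mathbf d(y,R)\geq\varepsilon\}$. Inductively, let $\nu_n$
be the normalized restriction of such a measure to this set, where $R$ is the union
of the supports $S_1,\dots,S_{n-1}$ of $\nu_1,\dots,\nu_{n-1}$. Then
\begin{equation}\label{far}
\mathbf d(S_n,S_{n'})\geq\varepsilon\ \text{ for }n\neq n',\qquad
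\{\bb(\nu_n)\}\ \text{is relatively compact}.
\end{equation}
Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and define a nonnegative quadratic
form on $E^*$ by
$$
q(\ell)=\lim_{\mathcal U}\int\ell^2\,d\nu_n .
$$

\emph{Claim. For each finite set $R\subset E$ and each $\theta>0$ there are
$\ell\in E^*$ and $w\in\A$ such that $\ell|_R=0$, $\ell(w)=1$ and $q(\ell)<\theta$.}

We use the dimension count from Grothendieck's theorem on subspaces of $L^p$
contained in $L^\infty$ \cite[Theorem 5.2]{Rudin}. Let $N>1/\theta$. The set $\A$ is
not compact, so it contains $N$ points that are linearly independent modulo the span
of $R$. Functionals that vanish on $R$ and are biorthogonal to these points span an
$N$-dimensional space $V\subset E^*$, no nonzero element of which vanishes on $\A$.
If $q(\ell)=0$ for some nonzero $\ell\in V$, a multiple of $\ell$ proves the claim.
Otherwise let $h_1,\dots,h_N$ be a $q$-orthonormal basis of $V$. Since
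$\lim_{\mathcal U}\int\sum_ih_i^2\,d\nu_n=N$, there is $w\in\A$ with
$\kappa=\sum_ih_i(w)^2>1/\theta$. The functional $\ell=\kappa^{-1}\sum_ih_i(w)h_i$
satisfies $\ell(w)=1$ and $q(\ell)=1/\kappa<\theta$. The claim is proved.\smallskip

Let $\theta_j=2^{-3j-7}$ and $n(0)=0$. Suppose that $\T_j$, $n(j)$ and $\ell_j$ with
$q(\ell_j)<\theta_j$ are chosen for $j<m$. Take $\tau_m\in(0,1/m)$ such that
$$
\tau_m\sup_{\A}|\ell_j|\leq2^{-j-3}\qquad\text{for all }j<m.
$$
The claim with $\theta=\tau_m^2\theta_m$ gives, after rescaling, $\ell_m\in E^*$ and
$w_m\in\A$ such that
$$
\ell_m=0\ \text{ on }\T_1\cup\dots\cup\T_{m-1},\qquad\ell_m(w_m)=1/\tau_m,\qquad
q(\ell_m)<\theta_m .
$$
Choose $n(m)>n(m-1)$ with $\int\ell_j^2\,d\nu_{n(m)}<\theta_j$ for all $j\leq m$, and
put
$$
S'_m=\bigl\{y\in S_{n(m)}\ \big|\ |\ell_j(y)|\leq2^{-j-3}\ \text{for all }j\leq m\bigr\},
\qquad\T_m=(1-\tau_m)S'_m+\tau_mw_m .
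$$
By Chebyshev's inequality
$\nu_{n(m)}(S'_m)\geq1-\sum_{j\geq1}4^{j+3}\theta_j=1/2$. In particular, $\T_m$ is
not empty.

On $\T_m$ we have $|\ell_j|\leq2^{-j-2}$ for $j<m$, $|\ell_m-1|\leq2^{-m-3}$, and
$\ell_j=0$ for $j>m$. This is (a).

Let $b'_m$ be the barycenter of the normalized restriction of $\nu_{n(m)}$ to $S'_m$.
The sequence $\{b'_m\}$ is relatively compact by (P) and \eqref{far}. The points
$b_m=(1-\tau_m)b'_m+\tau_mw_m$ lie in $\co(\T_m)$, and $b_m-b'_m\to0$ because $\A$ is
bounded. This gives (b).

Suppose that (c) fails. Along a subsequence the weights $\pi^n_1$ are bounded away
from zero and the indices $m_n$ are distinct. By (P) we may also assume that $y^n_1$
converges. There are points $s_n\in S'_{m_n}$ with $y^n_1-s_n\to0$, so $s_n$
converges too. This contradicts \eqref{far}.

In both cases Lemma \ref{config} completes the proof. $\square$

\end{document}
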